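\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\title[Carleson's problem on the circle for $L^p$-Sobolev data]{Sharp Schr\"odinger maximal estimates and Carleson's problem on the circle for $L^p$-Sobolev data}
\author{Claude}
\date{Autonomous unpublished manuscript}

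\begin{document}

\begin{abstract}
In this paper, we solve Carleson's pointwise convergence problem on the circle for data in $W^{s,p}(\T)$ with $1\le p\le 8/5$, up to the endpoint. The free Schr\"odinger evolution converges almost everywhere to its datum if $s>1/p-1/4$, and it can diverge almost everywhere if $s<1/p-1/4$. This follows from a sharp $L^p\to L^4$ maximal estimate, which was previously known only for $p=1$. For $1/p-1/4<s<1/p$, we also show that the optimal bound for the Hausdorff dimension of divergence sets is $4/p-4s$. The case $p=2$ remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Carleson's problem on the circle}
Let $\T:=\R/\Z$ and $e(x):=e^{2\pi ix}$. The free Schr\"odinger equation
\begin{equation*}
\begin{cases}
2\pi i\,\partial_t u=\partial_x^2u,\\
u(0)=f
\end{cases}
\end{equation*}
on $\T$ has the solution
\begin{equation*}
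U(t)f(x):=\sum_{k\in\Z}\widehat f(k)\,e(kx+k^2t).
\end{equation*}
Carleson's problem asks how much regularity of $f$ guarantees that $U(t)f\to f$ almost everywhere as $t\to0$. On the real line, the answer for data in $H^s$ is $s\ge1/4$, by the work of Carleson \cite{Car80} and of Dahlberg and Kenig \cite{DK82}. Sobolev embedding then gives convergence on the line for data in $W^{s,p}$, $1\le p\le2$, whenever
\begin{equation}\label{eq:threshold}
s>\frac1p-\frac14 .
\end{equation}
We refer to Pan, Sun and Tan \cite{PST26} for the Euclidean problem in these spaces.

On the circle, the solution refocuses at every rational time, and the analogue of Carleson's theorem is not known. To our knowledge, the optimal regularity has not been determined for any $p\in(1,2]$. We will show that \eqref{eq:threshold} is the correct condition on the circle for all $1\le p\le8/5$, see Theorems \ref{thm:convergence} and \ref{thm:dimension}.

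\subsection{Notation}
The expression $A\ls B$ means that $A\le CB$. The constant may depend on fixed exponents such as $p$, $s$ and $\ep$, and on fixed cut-off functions. We write $\|x\|$ for the distance from $x$ to $\Z$, $\#X$ for the cardinality of $X$, and $|E|$ for the Lebesgue measure of $E$. The number of positive divisors of an integer $m\neq0$ is $d(m)$, and we often use that $d(m)\ls|m|^\ep$. The letter $N$ always denotes a power of two.

\subsubsection*{Frequency projections}
Fix an even function $\psi\in C_c^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. Let $P_{\le N}$ be the Fourier multiplier with symbol $\psi(k/N)$. Put $P_1:=P_{\le1}$ and $P_N:=P_{\le N}-P_{\le N/2}$ for $N\ge2$. The Bessel potential space $W^{s,p}(\T)$ has the norm $\|(1-\partial_x^2)^{s/2}f\|_{L^p}$. For $s>0$ and $1\le p\le2$, one has the Bernstein inequalities
\begin{equation}\label{eq:Bernstein}
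\|P_Nf\|_{L^p}\ls N^{-s}\|f\|_{W^{s,p}},\qquad \|P_{\le N}f\|_{W^{s,p}}\ls N^s\|f\|_{L^p}.
\end{equation}

\subsubsection*{Truncated Schr\"odinger kernel}
For $\phi\in C_c^\infty((-2,2))$, we set
\begin{equation*}
K_N^\phi(x,t):=\sum_{k\in\Z}\phi(k/N)\,e(kx+k^2t),\qquad K_N:=K_N^\psi .
\end{equation*}

\subsubsection*{Operators and densities}
We identify an operator $\gamma$ on $L^2(\T)$ with its matrix $\gamma(k,k')$ in the Fourier basis. All our matrices have finite support. We write
\begin{equation*}
\|\gamma\|_{\FS^2}^2:=\sum_{k,k'}|\gamma(k,k')|^2,\qquad
\rho_\gamma(x,t):=\sum_{k,k'}\gamma(k,k')\,e\big((k-k')x+(k^2-k'^2)t\big).
\end{equation*}
Thus $\rho_\gamma(\cdot,t)$ is the density of $U(t)\gamma U(t)^*$, and its mean over $\T$ is $\Tr\gamma$.

\subsection{Maximal estimates}
We first describe what is known for $L^2$ data. Using Bourgain's $L^6$ Strichartz estimate \cite{Bou93}, Moyua and Vega \cite{MV08} proved that
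\begin{equation}\label{eq:MV}
\Big\|\sup_t|U(t)f|\Big\|_{L^6(\T)}\ls N^{1/3+\ep}\|f\|_{L^2(\T)}
\end{equation}
for trigonometric polynomials $f$ of degree at most $N$. They also showed that a loss of $N^{1/4}$ is unavoidable. The conjectured estimate is
\begin{equation}\label{eq:conjecture}
\Big\|\sup_t|U(t)f|\Big\|_{L^4(\T)}\ls N^{1/4+\ep}\|f\|_{L^2(\T)}.
\end{equation}
Barron \cite{Bar22} proved \eqref{eq:conjecture} when all Fourier coefficients of $f$ are equal, see also Baker \cite{Bak21}. For general $f$, Demeter proved the level set form of \eqref{eq:conjecture} above the height $N^{7/20}\|f\|_{L^2}$ in \cite{Dem25}, and above $N^{9/28}\|f\|_{L^2}$ in \cite{Dem26}. The latter paper also gives \eqref{eq:conjecture} with $5/16$ in place of $1/4$. On higher dimensional tori, the Euclidean exponent is known to be insufficient \cite{CGZ26,GT26}.

\subsubsection{Maximal estimates for sparse data}
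Our basic estimate concerns data made of $n$ bumps of width $1/N$. The positions and phases of the bumps are arbitrary.

\begin{theorem}[Level set estimate for sparse data]\label{thm:sparse}
Let $\ep>0$, and let $X\subset\T$ be a $(4N)^{-1}$-separated set of $n\ge1$ points. Suppose that
\begin{equation}\label{eq:u}
u(x,t)=\sum_{y\in X}c_yK_N(x-y,t),\qquad |c_y|\le1 .
\end{equation}
If $\lambda\ge N^{1/2+\ep}n$, then
\begin{equation}\label{eq:sparse}
\Big|\Big\{x\in\T:\sup_t|u(x,t)|>\lambda\Big\}\Big|\ls N^\ep\Big(\frac{N^3n^2}{\lambda^4}+\frac{N^6n^5}{\lambda^8}\Big).
\end{equation}
\end{theorem}

\begin{remark}
Since $\|u(0)\|_{L^2}^2\ls Nn$, the first term in \eqref{eq:sparse} is the bound predicted by \eqref{eq:conjecture}. The second term is an error, and we do not expect it to be optimal.
\end{remark}

\subsubsection{Maximal estimates for $L^p$ data}
Theorem \ref{thm:sparse} leads to the following estimate for general data.

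\begin{theorem}[$L^p\to L^4$ maximal estimate]\label{thm:maximal}
Let $1\le p\le8/5$ and $\sigma>1/p-1/4$. Every trigonometric polynomial $f$ of degree at most $N$ satisfies
\begin{equation}\label{eq:maximal}
\Big\|\sup_t|U(t)f|\Big\|_{L^4(\T)}\ls N^{\sigma}\|f\|_{L^p(\T)}.
\end{equation}
No such estimate holds with $\sigma<1/p-1/4$.
\end{theorem}

\begin{remark}
The case $p=1$ follows from \cite{Bar22} and Minkowski's inequality. Interpolating it with the $L^4$ estimate of \cite{Dem26} gives \eqref{eq:maximal} for
\begin{equation*}
\sigma>\frac1p-\frac14+\frac18\Big(1-\frac1p\Big).
\end{equation*}
At $p=8/5$ this requires $\sigma>27/64$, whereas Theorem \ref{thm:maximal} allows $\sigma>3/8$. Such an interpolation cannot reach the optimal exponent for any $p>1$ unless one first proves \eqref{eq:conjecture} in full.
\end{remark}

\subsection{Applications to pointwise convergence}
To discuss exceptional sets of measure zero, we need a pointwise representative of the solution.

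\begin{definition}[Divergence set]
For $f\in L^1(\T)$, put $U(t)f(x):=\lim_{N\to\infty}U(t)P_{\le N}f(x)$ whenever the limit exists. The divergence set $\CD(f)$ is the complement of the set of $x$ at which this limit exists for every $t$ and is continuous at $t=0$.
\end{definition}

We have $U(0)f(x)=f(x)$ at every Lebesgue point of $f$.

\begin{theorem}[Optimal regularity for almost everywhere convergence]\label{thm:convergence}
Let $1\le p\le8/5$. If $s>1/p-1/4$ and $f\in W^{s,p}(\T)$, then
\begin{equation*}
\Big\|\sup_t|U(t)f|\Big\|_{L^4(\T)}\ls\|f\|_{W^{s,p}(\T)},
\end{equation*}
and $U(t)f(x)\to f(x)$ as $t\to0$ for almost every $x$. If $s<1/p-1/4$, there is an integrable $f\in W^{s,p}(\T)$ such that $\CD(f)$ contains every irrational point.
\end{theorem}

\begin{theorem}[Optimal dimension of divergence sets]\label{thm:dimension}
Let $1\le p\le8/5$ and $1/p-1/4<s<1/p$. Then
\begin{equation*}
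\sup_{f\in W^{s,p}(\T)}\dim_H\CD(f)=\frac4p-4s .
\end{equation*}
\end{theorem}

\begin{remark}
The new content of these two theorems is in the upper bounds. The examples rely on Gauss sums at small rational times, as in \cite{MV08,CLS21}, and on Diophantine approximation, as in the work of Eceizabarrena and Luc\`a \cite{EL22}.
\end{remark}

\begin{remark}
We do not prove \eqref{eq:conjecture}. It would extend Theorems \ref{thm:maximal}, \ref{thm:convergence} and \ref{thm:dimension} to $8/5<p\le2$, and that range remains open. We also leave open the endpoint $s=1/p-1/4$.
\end{remark}

\subsection{Method of proof}
The main task is to prove Theorem \ref{thm:sparse}. At the heights under consideration, $u(x,t)$ can only be large if $t$ is close to a fraction $a/q$. Two bumps at $y$ and $y'$ then interact in $|u|^2$ only if $y-y'$ is close to a reduced fraction $b/g$ with $g\mid q$. We sort the pairs $(y,y')$ according to $g$. This writes $|u|^2$ as a sum of densities $\rho_{\gamma_g}$, where the operator $\gamma_g$ is the same for all multiples $q$ of $g$.

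For a single $q$, there is a sharp maximal estimate for densities in terms of the Hilbert--Schmidt norm. Summing it over $q$ directly would lose a power of $N$. However, near $a/q$ the density $\rho_{\gamma_g}$ only has spatial frequencies $h$ for which $q/g$ divides $2h$. A frequency $h\ne0$ is therefore shared by very few values of $q$. The frequency $h=0$ is shared by all of them, and we remove it by subtracting the trace. This renormalisation was used by Hadama and Rout \cite{HR26} to obtain Hilbert--Schmidt bounds for densities in $L^2_{t,x}$.

It remains to sum over $g$. A denominator matters only if it occurs for many pairs. Lemma \ref{lem:counting} bounds the total number of pairs belonging to such denominators. Its point is that two distinct rational approximations of the same differences force the exponential sum over $X$ to be large on a progression of rank two. The large sieve limits how often this can happen.

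\subsection{Outline of the paper}
Section \ref{sec:prelim} contains two standard tools. The maximal estimates are proved in Section \ref{sec:maximal}. In Section \ref{sec:convergence}, we deduce the convergence results and construct the examples. Appendix \ref{sec:appendix} gives the proof of the kernel estimate.

\section{Preliminary results}\label{sec:prelim}
We use the large sieve inequality in the following dual form, see \cite{Mon78}.

\begin{lemma}\label{lem:sieve}
If $X\subset\T$ is $(4N)^{-1}$-separated, then for all complex numbers $\alpha_y$,
\begin{equation*}
\sum_{|k|\le2N}\Big|\sum_{y\in X}\alpha_y\,e(ky)\Big|^2\ls N\sum_{y\in X}|\alpha_y|^2 .
\end{equation*}
\end{lemma}

We also need the major arc estimate for the kernel, including its decay in space. Versions of it appear in \cite{Bou93,Dem25}.

\begin{lemma}\label{lem:kernel}
Let $\phi\in C_c^\infty((-2,2))$ and $t=a/q+\beta$ with $(a,q)=1$. Put $\ell:=1+N^2|\beta|$, and assume that $q\ell\le5N$. Then, for every $A\ge2$,
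\begin{equation}\label{eq:kernel}
|K_N^\phi(x,t)|\ls_A\frac{N}{\sqrt{q\ell}}\Big(1+\frac{N}{q\ell}\|qx\|\Big)^{-A}.
\end{equation}
In particular,
\begin{equation}\label{eq:kernel2}
|K_N^\phi(x,t)|^2\ls N\min\big(N,\|qx\|^{-1}\big).
\end{equation}
\end{lemma}

At $t=0$, the lemma gives
\begin{equation}\label{eq:kernel0}
|K_N^\phi(x,0)|\ls N(1+N\|x\|)^{-2}.
\end{equation}

\section{Maximal estimates}\label{sec:maximal}
This section contains the proofs of Theorem \ref{thm:sparse} and of the estimate \eqref{eq:maximal}. We begin with two lemmas.

\subsection{Densities at times with a fixed denominator}
For $1\le q\le N$, let
\begin{equation*}
\CT_q:=\{t\in\T:\|qt\|\le1/N\}.
\end{equation*}
The next lemma adapts the classical linearisation argument on the line \cite{KR83}. Maximal estimates for densities on the line were studied in \cite{BLN20}.

\begin{lemma}\label{lem:one q}
Let $1\le q\le N$, and suppose that $\gamma(k,k')=0$ unless $|k|,|k'|\le2N$. Then, for every $\ep>0$,
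\begin{equation*}
\int_\T\sup_{t\in\CT_q}|\rho_\gamma(x,t)|^2\,dx\ls N^{1+\ep}\|\gamma\|_{\FS^2}^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $t:\T\to\CT_q$ be measurable and let $v\in L^2(\T)$. The weight $\psi(k/2N)\psi(k'/2N)$ is nonnegative and equals one on the support of $\gamma$. Applying Cauchy--Schwarz in $(k,k')$ with this weight, we find
\begin{equation}\label{eq:TT}
\Big|\int_\T v(x)\rho_\gamma(x,t(x))\,dx\Big|^2
\le\|\gamma\|_{\FS^2}^2\iint v(x)\overline{v(x')}\,\big|K_{2N}\big(x-x',t(x)-t(x')\big)\big|^2\,dx\,dx' .
\end{equation}
A difference of two elements of $\CT_q$ has the form $a/r+\beta$, where $r\mid q$, $(a,r)=1$ and $|\beta|\le2/(qN)$. Since $r(1+4N^2|\beta|)\le9N$, Lemma \ref{lem:kernel} applies at scale $2N$. By \eqref{eq:kernel2},
\begin{equation*}
\big|K_{2N}\big(x-x',t(x)-t(x')\big)\big|^2\ls N\sum_{r\mid q}\min\big(N,\|r(x-x')\|^{-1}\big).
\end{equation*}
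The right hand side is a function of $x-x'$ with $L^1$ norm $O(Nd(q)\log2N)$. Young's inequality therefore bounds \eqref{eq:TT} by $CN^{1+\ep}\|\gamma\|_{\FS^2}^2\|v\|_{L^2}^2$. We conclude by taking the supremum over $v$ and $t(\cdot)$.
\end{proof}

\subsection{Counting popular denominators}
Let $X\subset\T$ be a $(4N)^{-1}$-separated set of $n$ points, and let $\omega\ge1/N$. For each integer $g\ge1$, define
\begin{equation}\label{eq:Eg}
E_g:=\Big\{(y,y')\in X^2:\ \Big\|y-y'-\frac bg\Big\|\le\omega\ \text{ for some }b\in\Z\text{ with }(b,g)=1\Big\}.
\end{equation}
A pair can belong to many of these sets. The following lemma controls this overlap among the sets which are large.

\begin{lemma}\label{lem:counting}
Let $Q\ge1$, $0<\delta\le1$ and $M:=(Q\omega)^{-1}$. If $M\delta\ge100$, then for every $\ep>0$,
\begin{equation*}
\sum_{\substack{g\le Q\\ \#E_g\ge\delta n^2}}\#E_g\ls N^\ep\Big(n^2+\frac{Nn}{(M\delta)^2}\Big).
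\end{equation*}
\end{lemma}

\begin{proof}
We have $MQ=1/\omega\le N$, so $Q\le N$ and $1/\delta\le N$. The denominators in the sum can thus be split into $O(\log^2N)$ classes of the form
\begin{equation*}
\CG=\{g\le Q:\ G/2<g\le G,\ \ \theta n^2\le\#E_g<2\theta n^2\},\qquad \delta\le\theta\le1 .
\end{equation*}
Fix one class, and put $D:=\#\CG$ and $J:=\lfloor M/4\rfloor$. Then $J\ge M/8$ and $J\theta\ge12$. If $D\theta<8$, the class contributes $O(n^2)$. So we assume that $D\theta\ge8$, and it suffices to prove
\begin{equation}\label{eq:goal}
D\theta n^2\ls\frac{N^{1+\ep}n}{(J\theta)^2}.
\end{equation}

Let $w(h):=|\sum_{y\in X}e(hy)|^2$. By Lemma \ref{lem:sieve},
\begin{equation}\label{eq:w}
\sum_{|h|\le N}w(h)\ls Nn .
\end{equation}
All frequencies used below have modulus at most $2JQ\le N$. The Fej\'er kernel
\begin{equation*}
F(\xi):=\sum_{|j|<J}\Big(1-\frac{|j|}J\Big)e(j\xi)
\end{equation*}
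is nonnegative, and $F(\xi)\ge J/3$ for $\|\xi\|\le1/(2J)$. For $g\le Q$ and $(y,y')\in E_g$, we have $\|g(y-y')\|\le1/M$, and hence
\begin{equation}\label{eq:Fejer}
F(g(y-y'))\ge J/3 .
\end{equation}

\medskip
\noindent\textbf{Low density case $J\theta^2\le144$.}
Here we argue as in \cite[Lemma 4.1]{Dem26}. Let $g\in\CG$, and sum $F(g(y-y'))$ over $X^2$. By \eqref{eq:Fejer} and $w(0)=n^2$,
\begin{equation*}
\sum_{0<|j|<J}w(jg)\ge\frac{J\theta n^2}3-n^2\ge\frac{J\theta n^2}6 .
\end{equation*}
An integer $h\ne0$ has at most $d(h)$ representations $h=jg$. Summing over $g$ and using \eqref{eq:w}, we get $DJ\theta n^2\ls N^{1+\ep}n$. Since $1/J\le144/(J\theta)^2$, this implies \eqref{eq:goal}.

\medskip
\noindent\textbf{High density case $J\theta^2>144$.}
By Cauchy--Schwarz on $X^2$,
\begin{equation*}
\sum_{g,g'\in\CG}\#(E_g\cap E_{g'})\ge\frac1{n^2}\Big(\sum_{g\in\CG}\#E_g\Big)^2\ge D^2\theta^2n^2 .
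\end{equation*}
We can therefore fix $g_0\in\CG$ with $\sum_{g\in\CG}\#(E_g\cap E_{g_0})\ge D\theta^2n^2$. The term $g=g_0$ is at most $2\theta n^2\le D\theta^2n^2/4$. It follows that the set
\begin{equation*}
\CG':=\{g\in\CG\setminus\{g_0\}:\ \#(E_g\cap E_{g_0})\ge\theta^2n^2/4\}
\end{equation*}
satisfies
\begin{equation}\label{eq:G'}
\sum_{g\in\CG'}\#(E_g\cap E_{g_0})\ge\frac{D\theta^2n^2}2 .
\end{equation}
For $g\in\CG'$, sum $F(g(y-y'))F(g_0(y-y'))$ over $X^2$. By \eqref{eq:Fejer},
\begin{equation*}
\sum_{|j|,|j_0|<J}w(jg+j_0g_0)\ge\frac{J^2}9\,\#(E_g\cap E_{g_0}).
\end{equation*}
The terms with $j=0$ contribute at most $2Jn^2$. This is at most half of the right hand side, because $J\theta^2>144$. Let
\begin{equation*}
R(h):=\{(g,j,j_0):\ g\in\CG',\ 0<|j|<J,\ |j_0|<J,\ jg+j_0g_0=h\}.
\end{equation*}
Summing over $g\in\CG'$ and using \eqref{eq:G'}, we obtain
\begin{equation}\label{eq:lower}
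\sum_{|h|\le N}\#R(h)\,w(h)\ge\frac{J^2D\theta^2n^2}{36}.
\end{equation}
We claim that, for every $h$,
\begin{equation}\label{eq:R}
\#R(h)\ls N^\ep/\theta .
\end{equation}
Together with \eqref{eq:w} and \eqref{eq:lower}, this gives $J^2D\theta^2n^2\ls N^{1+\ep}n/\theta$, which is \eqref{eq:goal}.

To prove \eqref{eq:R}, fix $h$ and $(y,y')\in E_{g_0}$. We count the triples $(g,j,j_0)\in R(h)$ for which $(y,y')\in E_g$. Choose a real representative $z$ of $y-y'$, and an integer $b_0$ coprime to $g_0$ with $|z-b_0/g_0|\le\omega$. For each triple being counted, there is $b$ coprime to $g$ with $|z-b/g|\le\omega$. The integer $c:=jb+j_0b_0$ satisfies
\begin{equation*}
|hz-c|\le(|j|g+|j_0|g_0)\,\omega<2JQ\omega\le\frac12 ,
\end{equation*}
so $c$ does not depend on the triple. Moreover,
\begin{equation}\label{eq:det}
j\,(gb_0-g_0b)=hb_0-cg_0 .
\end{equation}
The fractions $b/g$ and $b_0/g_0$ are reduced and have different denominators. Hence the left hand side of \eqref{eq:det} is nonzero. Its modulus is at most $2JQ^2\omega\le N$. Since the right hand side is fixed, there are $O(N^\ep)$ choices for $j$.

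Given $j$, the identity \eqref{eq:det} determines $gb_0$ modulo $g_0$, and so it determines $g$ modulo $g_0$. As $g,g_0\in(G/2,G]$, it determines $g$. Finally, $j_0=(h-jg)/g_0$. Thus each pair in $E_{g_0}$ gives $O(N^\ep)$ triples. Summing over the pairs, we conclude that
\begin{equation*}
\#R(h)\,\frac{\theta^2n^2}4\le\sum_{(g,j,j_0)\in R(h)}\#(E_g\cap E_{g_0})\ls N^\ep\,\#E_{g_0}\le2N^\ep\theta n^2 .
\end{equation*}
This proves \eqref{eq:R}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
We have $n\le4N$ and $|u|\le4Nn$, so the estimate is trivial for bounded $N$. Set $B:=N^{\ep/10}$. We take $N$ so large that $B$ exceeds the constants below and $d(m)\le B^{1/2}$ for $1\le m\le8N$. The hypothesis on $\lambda$ gives
\begin{equation}\label{eq:lambda}
\lambda^2\ge B^4Nn^2 .
\end{equation}

\medskip
\noindent\textbf{Step 1: decomposition in time.}
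By Dirichlet's theorem, every $t$ can be written as
\begin{equation*}
t=\frac aq+\beta,\qquad(a,q)=1,\quad q\le N,\quad|\beta|\le\frac1{qN}.
\end{equation*}
For powers of two $Q$ and $L$, let $\CT(Q,L)$ be the set of times which have such a representation with
\begin{equation*}
Q/2<q\le Q,\qquad L/2<1+N^2|\beta|\le L .
\end{equation*}
There are $O(\log^2N)$ nonempty classes. Fix one, and put
\begin{equation*}
\Omega:=\Big\{x:\sup_{t\in\CT(Q,L)}|u(x,t)|>\lambda\Big\},\qquad
\omega:=\frac{BL}N,\qquad M:=\frac1{Q\omega}.
\end{equation*}
For $t\in\CT(Q,L)$ with denominator $q$, Lemma \ref{lem:kernel} gives
\begin{align}
|K_N(x,t)|^2&\ls BNM&&\text{for all }x,\label{eq:size}\\
|K_N(x,t)|&\ls N^{-10}&&\text{if }\dist(x,q^{-1}\Z)>\omega/2.\label{eq:tail}
\end{align}
We may assume that $\Omega\neq\emptyset$. Then \eqref{eq:size} implies $\lambda^2\ls BNMn^2$. Recalling \eqref{eq:lambda}, we see that
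\begin{equation}\label{eq:delta}
\delta:=\frac{\lambda^2}{B^2NMn^2}\qquad\text{satisfies}\qquad\delta\le1,\quad M\delta\ge B^2 .
\end{equation}
In particular, $M\ge B^2$.

\medskip
\noindent\textbf{Step 2: decomposition of the density.}
Define $E_g$ by \eqref{eq:Eg} with this value of $\omega$, and set
\begin{equation*}
\gamma_g(k,k'):=\psi(k/N)\psi(k'/N)\sum_{(y,y')\in E_g}c_y\overline{c_{y'}}\,e(-ky+k'y').
\end{equation*}
Then
\begin{equation}\label{eq:rho g}
\rho_{\gamma_g}(x,t)=\sum_{(y,y')\in E_g}c_y\overline{c_{y'}}\,K_N(x-y,t)\overline{K_N(x-y',t)}.
\end{equation}
Applying Lemma \ref{lem:sieve} in each variable, we also have
\begin{equation}\label{eq:HS}
\|\gamma_g\|_{\FS^2}^2\ls N^2\,\#E_g .
\end{equation}

Let $t=a/q+\beta\in\CT(Q,L)$. Distinct points of $q^{-1}\Z$ are at least $1/q\ge M\omega>2\omega$ apart, so the sets $E_g$ with $g\mid q$ are disjoint. If $(y,y')$ lies in none of them, then $\dist(y-y',q^{-1}\Z)>\omega$. In that case, for every $x$, the bound \eqref{eq:tail} applies to $x-y$ or to $x-y'$. Therefore
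\begin{equation*}
|u(x,t)|^2=\sum_{g\mid q}\rho_{\gamma_g}(x,t)+O(1).
\end{equation*}
Call $g\le Q$ \emph{popular} if $\#E_g\ge\delta n^2$. If $g$ is not popular, then \eqref{eq:size} and \eqref{eq:rho g} give
\begin{equation*}
|\rho_{\gamma_g}(x,t)|\ls BNM\delta n^2=\lambda^2/B .
\end{equation*}
Since $d(q)\le B^{1/2}$, it follows that
\begin{equation}\label{eq:popular}
|u(x,t)|^2=\sum_{\substack{g\mid q\\ g\text{ popular}}}\rho_{\gamma_g}(x,t)+O(B^{-1/2}\lambda^2).
\end{equation}

\medskip
\noindent\textbf{Step 3: frequency localisation and removal of the trace.}
For $m\ge1$, define
\begin{equation*}
\gamma_{g,m}(k,k'):=
\begin{cases}
\gamma_g(k,k')&\text{if }k\ne k'\text{ and }m\mid2(k-k'),\\
0&\text{otherwise}.
\end{cases}
\end{equation*}
Since the diagonal has been removed, each entry of $\gamma_g$ is kept for at most $B^{1/2}$ values of $m$. Hence
\begin{equation}\label{eq:orthogonality}
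\sum_{m\ge1}\|\gamma_{g,m}\|_{\FS^2}^2\le B\|\gamma_g\|_{\FS^2}^2 .
\end{equation}
We claim that if $t=a/q+\beta\in\CT(Q,L)$ and $q=gm$, then
\begin{equation}\label{eq:localisation}
\rho_{\gamma_g}(x,t)=\Tr\gamma_g+\rho_{\gamma_{g,m}}(x,t)+O(N^{-5}).
\end{equation}

Indeed, the $h$-th Fourier coefficient of $x\mapsto K_N(x-y,t)\overline{K_N(x-y',t)}$ is
\begin{equation*}
e(h^2t-hy)\sum_{k\in\Z}\psi\Big(\frac{k+h}N\Big)\psi\Big(\frac kN\Big)\,e\big(k(2ht-y+y')\big).
\end{equation*}
It vanishes for $|h|>4N$. By Poisson summation, it is $O_A\big(N(1+N\|2ht-y+y'\|)^{-A}\big)$, uniformly in $h$. Suppose that $\|y-y'-b/g\|\le\omega$, $|h|\le4N$ and $m\nmid2h$. Since $(a,m)=1$, the integer $2ha-bm$ is not divisible by $m$, and so it is not divisible by $q$. Also $|2h\beta|\le8L/N\le\omega$. Consequently,
\begin{equation*}
\|2ht-y+y'\|\ge\Big\|\frac{2ha-bm}q\Big\|-2\omega\ge(M-2)\,\omega\ge\frac BN .
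\end{equation*}
The coefficient is therefore $O(N^{-10})$. Summing over these $h$ and over $(y,y')\in E_g$ proves \eqref{eq:localisation}.

\medskip
\noindent\textbf{Step 4: summation.}
By the disjointness in Step 2 and by \eqref{eq:lambda},
\begin{equation*}
\sum_{g\mid q}|\Tr\gamma_g|\le4N\sum_{g\mid q}\#E_g\le4Nn^2\le4B^{-4}\lambda^2 .
\end{equation*}
Let $x\in\Omega$, and choose $t=a/q+\beta\in\CT(Q,L)$ with $|u(x,t)|>\lambda$. Then \eqref{eq:popular} and \eqref{eq:localisation} show that
\begin{equation*}
\sum_{\substack{g\mid q\\ g\text{ popular}}}|\rho_{\gamma_{g,q/g}}(x,t)|\ge\frac{\lambda^2}2 .
\end{equation*}
One of the terms is thus at least $\lambda^2/B$, and we note that $t\in\CT_q$. We now apply Chebyshev's inequality, followed by Lemma \ref{lem:one q}, \eqref{eq:orthogonality} and \eqref{eq:HS}. This gives
\begin{align*}
|\Omega|&\le\frac{B^2}{\lambda^4}\sum_{g\text{ popular}}\ \sum_{m\le N/g}\int_\T\sup_{t\in\CT_{gm}}|\rho_{\gamma_{g,m}}(x,t)|^2\,dx\\
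&\ls\frac{B^3N}{\lambda^4}\sum_{g\text{ popular}}\ \sum_{m\ge1}\|\gamma_{g,m}\|_{\FS^2}^2
\ls\frac{B^4N^3}{\lambda^4}\sum_{g\text{ popular}}\#E_g .
\end{align*}
By \eqref{eq:delta}, Lemma \ref{lem:counting} applies to the last sum. Since $M\delta=\lambda^2/(B^2Nn^2)$, we arrive at
\begin{equation*}
|\Omega|\ls\frac{B^5N^3}{\lambda^4}\Big(n^2+\frac{B^4N^3n^5}{\lambda^4}\Big).
\end{equation*}
Summing over the $O(\log^2N)$ classes proves \eqref{eq:sparse}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maximal}}
We first turn the level set estimate into an $L^4$ estimate.

\begin{lemma}\label{lem:L4}
Let $u$ be as in \eqref{eq:u}, and let $u^*:=\sup_t|u(\cdot,t)|$. Then, for every $\ep>0$,
\begin{equation*}
\|u^*\|_{L^4(\T)}\ls N^{3/4+\ep}n^{5/8}.
\end{equation*}
\end{lemma}

\begin{proof}
Suppose first that $n\ge N^{2/3}$. Lemma \ref{lem:sieve} gives $\|u(0)\|_{L^2}\ls(Nn)^{1/2}$. By \eqref{eq:MV} and the inequality $N^{1/12}\le n^{1/8}$,
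\begin{equation*}
\|u^*\|_{L^4}\le\|u^*\|_{L^6}\ls N^{5/6+\ep}n^{1/2}\le N^{3/4+\ep}n^{5/8}.
\end{equation*}

Now suppose that $n<N^{2/3}$, and put $\lambda_0:=N^{3/4+\ep}n^{5/8}$. Then $\lambda_0\ge N^{1/2+\ep}n$, so Theorem \ref{thm:sparse} applies for all $\lambda\ge\lambda_0$. Since $u^*\le4Nn$, we obtain
\begin{align*}
\|u^*\|_{L^4}^4&\le\lambda_0^4+4\int_{\lambda_0}^\infty\lambda^3\,|\{u^*>\lambda\}|\,d\lambda\\
&\ls\lambda_0^4+N^{3+\ep}n^2\log2N+\frac{N^{6+\ep}n^5}{\lambda_0^4}\ls N^{3+4\ep}n^{5/2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the estimate \eqref{eq:maximal}]
Let $Y:=(4N)^{-1}\Z/\Z$, and set $c_y:=f(y)/(4N)$ for $y\in Y$. Since $f$ has degree at most $N$, we have $\sum_{y\in Y}c_y\,e(-ky)=\widehat f(k)$ for $|k|\le2N$. Therefore
\begin{equation*}
U(t)f(x)=\sum_{y\in Y}c_yK_N(x-y,t).
\end{equation*}
The identity $f=f*K_N(\cdot,0)$, the bound \eqref{eq:kernel0} and H\"older's inequality give $\sum_{y\in Y}|f(y)|^p\ls N\|f\|_{L^p}^p$. In other words,
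\begin{equation*}
\|c\|_{\ell^p}\ls N^{1/p-1}\|f\|_{L^p}.
\end{equation*}
Order $Y$ so that $|c_y|$ is nonincreasing, and let $X_j$ consist of the points in positions $2^j,\dots,2^{j+1}-1$. Then $\#X_j\le2^j$, and $|c_y|\le2^{-j/p}\|c\|_{\ell^p}$ on $X_j$. Applying Lemma \ref{lem:L4} to each $X_j$, we find
\begin{equation*}
\Big\|\sup_t|U(t)f|\Big\|_{L^4}\ls N^{3/4+\ep}\|c\|_{\ell^p}\sum_{1\le2^j\le4N}2^{j(5/8-1/p)}.
\end{equation*}
The sum is $O(\log2N)$ because $p\le8/5$. This proves \eqref{eq:maximal}. The optimality of the exponent is shown at the end of Section \ref{sec:convergence}.
\end{proof}

\section{Optimal pointwise convergence}\label{sec:convergence}
We now prove Theorems \ref{thm:convergence} and \ref{thm:dimension}, starting with the positive statements.

\subsection{Sufficiency}\label{sec:sufficiency}
Let $1\le p\le8/5$, $s>1/p-1/4$ and $f\in W^{s,p}(\T)$. The functions $F_N:=\sup_t|U(t)P_Nf|$ are continuous. By \eqref{eq:maximal} and \eqref{eq:Bernstein},
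\begin{equation}\label{eq:FN}
\|F_N\|_{L^4}\ls N^{1/p-1/4-s+\ep}\|f\|_{W^{s,p}}.
\end{equation}
Consider the Borel set $S:=\{x:\sum_NF_N(x)=\infty\}$. For $x\notin S$, the series $\sum_NU(t)P_Nf(x)$ converges uniformly in $t$. Its sum is continuous in $t$ and bounded by $\sum_NF_N(x)$. Thus $\CD(f)\subset S$. Summing \eqref{eq:FN} over $N$ with $\ep$ small proves the maximal inequality in Theorem \ref{thm:convergence}. It also shows that $|S|=0$, which gives the almost everywhere convergence.

Next, suppose in addition that $s<1/p$, and let $4/p-4s<\alpha\le1$. Let $\mu$ be a measure on $\T$ with $\mu(I)\le|I|^\alpha$ for every arc $I$. Put $\Phi_N:=|K_{2N}(\cdot,0)|$. By \eqref{eq:kernel0}, we have $\|\Phi_N\|_{L^1}\ls1$ and $\|\Phi_N*\mu\|_{L^\infty}\ls N^{1-\alpha}$. Since $P_N=P_{\le2N}P_N$, we also have $F_N\le F_N*\Phi_N$. Hence
\begin{equation*}
\int_\T F_N^4\,d\mu\ls\int_\T(F_N^4*\Phi_N)\,d\mu\ls N^{1-\alpha}\|F_N\|_{L^4}^4\ls N^{4/p-4s-\alpha+4\ep}\|f\|_{W^{s,p}}^4 .
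\end{equation*}
For small $\ep$, it follows that $\sum_NF_N\in L^4(\mu)$, so $\mu(S)=0$. Frostman's lemma \cite{Mat95} now gives $\dim_HS\le4/p-4s$. This is the upper bound in Theorem \ref{thm:dimension}.

\subsection{Necessity}
Fix an even $\phi\in C_c^\infty((-2,2))$ with $\widehat\phi\ge0$ and $\widehat\phi(0)>0$. For $0<\kappa<1/2$, define
\begin{equation*}
f_\kappa:=\sum_NN^{\kappa-1}K_N^\phi(\cdot,0).
\end{equation*}
By \eqref{eq:kernel0} and \eqref{eq:Bernstein}, the series converges in $L^1$, and $f_\kappa\in W^{s,p}(\T)$ whenever $1\le p\le2$ and $s<1/p-\kappa$.

\begin{proposition}\label{prop:example}
Let $\tau\ge2$ satisfy $\tau\kappa>1/2$. Suppose that $x$ is irrational and that $|x-b/q|\le q^{-\tau}$ for infinitely many fractions $b/q$. Then $U(\frac1{4q})f_\kappa(x)$ exists for every $q\ge1$, and its modulus tends to infinity along the denominators of these fractions. In particular, $x\in\CD(f_\kappa)$.
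\end{proposition}

\begin{proof}
Let $t=1/(4q)$. In the notation of Appendix \ref{sec:appendix}, formula \eqref{eq:Poisson} reads
\begin{equation}\label{eq:Talbot}
K_N^\phi(x,t)=\frac N{4q}\sum_{m\in\Z}G(1,m;4q)\,\widehat\phi\Big(N\Big(x-\frac m{4q}\Big)\Big).
\end{equation}
So the series $\sum_NN^{\kappa-1}K_N^\phi(\cdot,t)$ converges in $L^1$, and locally uniformly away from $(4q)^{-1}\Z$. Its sum is continuous at $x$. Therefore $U(t)f_\kappa(x)$ exists and equals this sum.

Now let $r:=|x-b/q|\le q^{-\tau}$, with $q$ large. For $N\le q$, we apply \eqref{eq:kernel2} with the fraction $0/1$ and $\beta=t$. This gives $|K_N^\phi(x,t)|\ls(N/\|x\|)^{1/2}$. Since $\kappa<1/2$, these values of $N$ contribute $O(\|x\|^{-1/2})$ in total.

For $N>q$, we use \eqref{eq:Talbot}. If $m\ne4b$, then $|x-m/(4q)|\ge|m-4b|/(8q)$. These terms contribute $O(Nq^{-1/2}(q/N)^2)$ to $K_N^\phi(x,t)$, and hence $O(q^{\kappa-1/2})$ to $U(t)f_\kappa(x)$. For $m=4b$, completing the square in the Gauss sum gives $|G(1,4b;4q)|=|G(1,0;4q)|=\sqrt{8q}$. Altogether,
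\begin{equation*}
|U(t)f_\kappa(x)|\ge\frac1{\sqrt{2q}}\sum_{N>q}N^\kappa\,\widehat\phi(Nr)-C\|x\|^{-1/2}.
\end{equation*}
Every term in the sum is nonnegative. Choose $c_0>0$ such that $\widehat\phi\ge\widehat\phi(0)/2$ on $[0,c_0]$, and keep only the term with $c_0/2<Nr\le c_0$. This $N$ exceeds $q$ when $q$ is large, because $r\le q^{-2}$. For some $c>0$, we obtain
\begin{equation*}
|U(t)f_\kappa(x)|\ge c\,q^{\tau\kappa-1/2}-C\|x\|^{-1/2},
\end{equation*}
and the right hand side tends to infinity with $q$.
\end{proof}

\begin{proof}[End of the proofs of Theorems \ref{thm:maximal}, \ref{thm:convergence} and \ref{thm:dimension}]
Let $s<1/p-1/4$. Choose $\kappa$ with $1/4<\kappa<\min(1/2,1/p-s)$, and take $\tau=2$. Then $f_\kappa\in W^{s,p}(\T)$. By Dirichlet's theorem and Proposition \ref{prop:example}, every irrational point lies in $\CD(f_\kappa)$. This completes the proof of Theorem \ref{thm:convergence}.

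If \eqref{eq:maximal} held for some $\sigma<1/p-1/4$, the argument of Section \ref{sec:sufficiency} would give $|\CD(f)|=0$ for all $f\in W^{s,p}(\T)$ with $s>\max(\sigma,0)$. This contradicts the previous paragraph, and so Theorem \ref{thm:maximal} is proved.

Finally, let $1/p-1/4<s<1/p$. Take $0<\kappa<1/p-s$ and $\tau>1/(2\kappa)$, so that $f_\kappa\in W^{s,p}(\T)$ and $\tau>2$. By the Jarn\'ik--Besicovitch theorem \cite[Chapter 10]{Fal03}, the set of $x$ satisfying the hypothesis of Proposition \ref{prop:example} has Hausdorff dimension $2/\tau$. Letting $\tau\searrow1/(2\kappa)$, we get $\dim_H\CD(f_\kappa)\ge4\kappa$. The lower bound in Theorem \ref{thm:dimension} follows as $\kappa\nearrow1/p-s$.
\end{proof}

\appendix
\section{Proof of the kernel estimate}\label{sec:appendix}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Define
\begin{equation*}
G(a,m;q):=\sum_{r\bmod q}e\Big(\frac{ar^2+mr}q\Big),\qquad I(\xi,\eta):=\int_\R\phi(v)\,e(\xi v+\eta v^2)\,dv .
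\end{equation*}
Fourier inversion modulo $q$ gives $e(ak^2/q)=q^{-1}\sum_{m\bmod q}G(a,m;q)\,e(-mk/q)$. Inserting this and applying Poisson summation in $k$, we obtain, for all $N$, $q$ and $\beta$,
\begin{equation}\label{eq:Poisson}
K_N^\phi\Big(x,\frac aq+\beta\Big)=\frac Nq\sum_{m\in\Z}G(a,m;q)\,I\Big(N\Big(x-\frac mq\Big),N^2\beta\Big).
\end{equation}
Since $(a,q)=1$, expanding the square shows that
\begin{equation*}
|G(a,m;q)|^2\le q\,\#\{h\bmod q:\ q\mid2ah\}\le2q .
\end{equation*}
Van der Corput's lemma and the trivial bound give $|I(\xi,N^2\beta)|\ls\ell^{-1/2}$. If $|\xi|\ge8\ell$, then $|\xi+2N^2\beta v|\ge|\xi|/2$ on the support of $\phi$, and integration by parts gives $|I(\xi,N^2\beta)|\ls_A|\xi|^{-A-1}$. In both cases,
\begin{equation*}
|I(\xi,N^2\beta)|\ls_A\ell^{-1/2}(1+|\xi|/\ell)^{-A}.
\end{equation*}
Writing $H:=N/(q\ell)$, we deduce from \eqref{eq:Poisson} that
\begin{equation*}
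|K_N^\phi(x,t)|\ls_A\sqrt{NH}\,\sum_{m\in\Z}(1+H|qx-m|)^{-A}.
\end{equation*}
Since $H\ge1/5$ and $A\ge2$, the sum is bounded by a constant times its largest term. This proves \eqref{eq:kernel}. The bound \eqref{eq:kernel2} follows because $H\le N$ and $H(1+H\|qx\|)^{-1}\le\|qx\|^{-1}$.
\end{proof}

\end{document}
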